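\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Binomial powers and multiple convolutions]{On powers of binomial coefficients and multiple convolutions on the binary cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} proved a sharp inequality for a sum involving squares of the binomial coefficients $\binom{k}{j}$. We determine all real powers $r\geq1$ that can replace the squares. Every $r$ works for even $k$, but not for odd $k\geq3$. We then find the optimal exponent in Young's inequality $\|f_1\ast\cdots\ast f_k\|_r\leq\prod_i\|f_i\|_p$ on $\{0,1\}^d$ for all $k$ and all real $r\geq1$, extending the known cases $r=2$ and $k=2$. Sharp bounds for generalized additive energies and for entropies of sums follow.
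\end{abstract}

\maketitle

\section{Introduction}
Kova\v{c} \cite[Theorem~1]{Kov23} proved the case $r=2$ of inequality \eqref{eq:main} below, confirming a conjecture of de Dios Pont, Greenfeld, Ivanisvili, and Madrid \cite{DGIM}. Our first result decides its validity for every $r\geq1$.

\begin{theorem}\label{thm:main}
Take a positive integer $k$ and a real number $r\geq1$, and put
\[ s=s_{k,r}=\log_2\sum_{j=0}^k\binom kj^r. \]
The inequality
\begin{equation}\label{eq:main}
\sum_{j=0}^k\binom kj^r a^{s(k-j)/k}b^{sj/k}\leq(a+b)^s
\end{equation}
holds for all $a,b\in[0,\infty)$ if and only if
\begin{equation}\label{eq:cond}
s\sum_{j=0}^k(2j-k)^2\binom kj^r\leq k^2\sum_{j=0}^k\binom kj^r.
\end{equation}
Condition \eqref{eq:cond} is satisfied whenever $k$ is even or $r\leq9/2$. It fails for $(k,r)=(3,5)$, and also whenever $k\geq3$ is odd and $r\geq2k$.
\end{theorem}

There is equality in \eqref{eq:main} at $a=b$, so $s$ cannot be lowered. The case $k=r=2$ is due to Kane and Tao \cite{KT17}. The case $k=2$, $r\geq1$ was settled independently by Crmari\'c, Kova\v{c}, and Shiraki \cite{CKS} and by Beltran, Ivanisvili, Madrid, and Patil \cite{BIMP}. The paper \cite{CKS} also extends the case $r=2$ to non-integer $k$, as a Hausdorff--Young inequality. We know of no earlier result on \eqref{eq:main} for $k\geq3$ and $r>1$, $r\neq2$.

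\smallskip
Identify functions on $\Z$ supported in $\{0,1\}$ with pairs of numbers, and write $f^{\ast k}$ for the $k$-fold convolution of $f$. Let $p_k(r)$ be the largest $p$ such that $\|f^{\ast k}\|_r\leq\|f\|_p^k$ for all nonnegative pairs $f$. Testing with $f=(1,1)$ gives
\[ p_k(r)\leq P_k(r):=\frac{kr}{s_{k,r}}, \]
and \eqref{eq:main} says that $p_k(r)=P_k(r)$. Our second result shows that this one-variable problem governs Young's inequality on all binary cubes.

\begin{theorem}\label{thm:young}
Take a positive integer $k$ and $p,r\in[1,\infty)$. The estimate
\begin{equation}\label{eq:young}
\|f_1\ast\cdots\ast f_k\|_{\ell^r(\Z^d)}\leq\prod_{i=1}^k\|f_i\|_{\ell^p(\Z^d)}
\end{equation}
holds for all $d$ and all $f_1,\ldots,f_k$ supported in $\{0,1\}^d$ if and only if $p\leq p_k(r)$. In particular, if $k$ is even or $r\leq9/2$, then the exact range is $p\leq kr/s_{k,r}$.
\end{theorem}

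For $k=2$ this is \cite[Theorem~6]{CKS} and \cite[Theorem~1.1]{BIMP}, which state that \eqref{eq:young} holds precisely for $p\leq2r/\log_2(2^r+2)$. We use that result as the basis of an induction. For $r=2$, Plancherel's theorem and H\"older's inequality reduce \eqref{eq:young} to equal functions, but that argument is not available for general $r$. Related estimates for a single value of a convolution appear in \cite{KT17,Iva17}, and recent results on larger cubes can be found in \cite{GR26,SS26}.

\smallskip
For a finite set $A\subset\Z^d$ put $E_{k,r}(A):=\|\mathbf 1_A^{\ast k}\|_r^r$. When $r$ is an integer, this counts the $r\times k$ arrays of elements of $A$ whose rows all have the same sum. Thus $E_{k,2}$ is the $k$-additive energy from \cite{DGIM,Kov23}.

\begin{corollary}\label{cor:energy}
For all $d$ and all $A\subseteq\{0,1\}^d$ we have $E_{k,r}(A)\leq|A|^{kr/p_k(r)}$, and this exponent is the smallest possible. It equals $s_{k,r}$, the exponent of the full cube, if and only if \eqref{eq:cond} holds.
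\end{corollary}

The limit $r\to1$ gives an estimate for the Shannon entropy $\mathrm H$, measured in bits. Its case $k=2$, with the constant $3/4$, was obtained in \cite{CKS}.

\begin{corollary}\label{cor:entropy}
If $X_1,\ldots,X_k$ are independent random vectors in $\{0,1\}^d$ and $B_k$ has the binomial distribution with parameters $k$ and $1/2$, then
\[ \mathrm H(X_1+\cdots+X_k)\geq\frac{\mathrm H(B_k)}{k}\sum_{i=1}^k\mathrm H(X_i). \]
Equality holds when all $X_i$ are uniform on $\{0,1\}^d$.
\end{corollary}

Theorems~\ref{thm:main} and \ref{thm:young} are proved in Sections~\ref{sec:main} and \ref{sec:young}. As in \cite{Kov23}, we study a point where the inequality would fail the most. The Legendre differential equation used there is specific to $r=2$, so we induct on $k$ instead. The first-order conditions at a maximum determine the effect of replacing one factor by a point mass, and the inequality for $k-1$ factors then restricts where the maximum can be. The proofs involve finitely many evaluations of elementary functions at explicit points, for which a pocket calculator suffices. The corollaries are deduced in Section~\ref{sec:cor}. Section~\ref{sec:odd} shows that, for large odd $k$, inequality \eqref{eq:main} breaks down at $r\sim\pi^2k/(2\log k)$.

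\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Both \eqref{eq:main} and \eqref{eq:cond} are identities when $k=1$ or $r=1$, so let $k\geq2$ and $r>1$. Let $Y$ be the random variable with $\Prob(Y=j-k/2)=2^{-s}\binom kj^r$ and write $P=P_k(r)$. For $f=(e^{w/2},e^{-w/2})$ the estimate $\|f^{\ast k}\|_r\leq\|f\|_P^k$ reads
\begin{equation}\label{eq:mgf}
\log\E e^{rwY}\leq s\log\cosh(Pw/2),
\end{equation}
while \eqref{eq:cond} reads
\begin{equation}\label{eq:var}
\E Y^2\leq S:=\frac{kP}{4r}.
\end{equation}
Letting $w\to0$ in \eqref{eq:mgf} shows that \eqref{eq:var} is necessary. In particular, the case $k=2$ follows from \cite{CKS,BIMP}.

Both $p_k(r)$ and $P_k(r)$ are nondecreasing in $r$. We have $P<r$ and $P<k/\log_2\binom{k}{\lfloor k/2\rfloor}$. The latter bound gives
\begin{equation}\label{eq:Pupper}
P<2,\ 1.548,\ 1.506,\ 1.5\quad\text{for}\quad k\geq2,\ 4,\ 5,\ 6,\quad\text{respectively.}
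\end{equation}
If $k\geq3$ is odd and $r\geq2k$, then $s>k^2$ and $(2j-k)^2\geq1$, so \eqref{eq:cond} fails. For $(k,r)=(3,5)$ it fails because $504\log_2488>9\cdot488$.

The number $H_k(r):=(kr-s)/(r-1)$ is the R\'enyi entropy of order $r$ of $B_k$. It decreases in $r$, increases in $k$, and satisfies
\begin{equation}\label{eq:PH}
1-\frac1{P_k(r)}=\Big(1-\frac1r\Big)\frac{H_k(r)}k.
\end{equation}
We will repeatedly use
\begin{equation}\label{eq:152}
(k+1)\big(P_k(2)-1\big)>1.52\quad\text{for }k\geq4.
\end{equation}
For $k\leq21$ this is a direct evaluation, the smallest value being $1.5213\ldots$ at $k=5$. For $k\geq22$ the left side exceeds $H_k(2)/2>\frac14\log_2(\pi k)>1.52$.

\begin{lemma}\label{lm:three}
Theorem~\ref{thm:main} holds for $k=3$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:cond} and put $\beta=P/r<1$. We need to show that
\[ \psi(t):=\log\sum_j\binom3j^rt^j-\frac3\beta\log(1+t^\beta)\leq0. \]
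Here $\psi(1/t)=\psi(t)$, $\psi(0)=\psi(1)=0$, and $\psi(t)<0$ for small $t>0$. The zeros of $\psi'$ are those of $\sum_j\binom3j^r(jt^j-(3-j)t^{j+\beta})$. This sum has six nonzero terms, so by Descartes' rule of signs it has at most five positive zeros, counted with multiplicity.

If $\psi$ were positive somewhere, then $\psi'$ would have two zeros in $(0,1)$ and two in $(1,\infty)$. In the case of equality in \eqref{eq:cond}, it also has a zero of order at least three at $1$. Otherwise $\psi<0$ in a punctured neighborhood of $1$, which forces one more zero on each side. Both are impossible.

With $x=3^r$, condition \eqref{eq:cond} says that $9(1+x)/(9+x)-\log_2(2+2x)\geq0$. The derivative of this function has the sign of $72(1+x)\log2-(9+x)^2$, so on $[3,\infty)$ the function first increases and then decreases. It vanishes at $x=3$ and exceeds $0.37$ at $x=3^{9/2}$.
\end{proof}

For the rest of this section fix $k\geq4$ and assume that its results are known for smaller $k$. Put
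\[ p:=\begin{cases}P_k(r)&\text{if }r\leq9/2,\\ p_k(r)&\text{if }r>9/2,\end{cases}\qquad\gamma:=1-\frac1p. \]
The whole argument is run first for $r\leq9/2$, so for $r>9/2$ we may use $p\geq p_k(9/2)=P_k(9/2)$. For $\theta\in(0,1)$ we always write
\[ \bt=1-\theta,\quad\ell=\log(\bt/\theta),\quad f_\theta=(\bt^{1/p},\theta^{1/p}),\quad\Phi(\theta)=\|f_\theta^{\ast k}\|_r, \]
and we use the binary entropies
\[ h(\theta)=-\theta\log\theta-\bt\log\bt,\quad h_\alpha(\theta)=\frac{\log(\theta^\alpha+\bt^\alpha)}{1-\alpha},\quad h_\infty(\theta)=-\log\max\{\theta,\bt\}. \]

The maximum of $\Phi$ is at least $1$ and it is attained at some $\theta\in(0,1/2]$, which we call a \emph{maximizer}. For $r\leq9/2$ this follows from $\Phi(0^+)=\Phi(1/2)=1$. For $r>9/2$ take a limit of maximizers for exponents decreasing to $p$. They stay away from $0$, because $\Phi(\theta)^r=\bt^{kr/p}+O(\theta^{r/p})$ and $p<r$.

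By Jensen's inequality, every probability vector $(\mu_j)_{j=0}^k$ with mean $k\theta$ satisfies
\begin{equation}\label{eq:gibbs}
-\frac1r\sum_j\mu_j\log\mu_j+\sum_j\mu_j\log\binom kj-\frac kph(\theta)\leq\log\Phi(\theta).
\end{equation}
The equation $\Phi'(\theta)=0$ says precisely that the probability vector
\begin{equation}\label{eq:mu}
\mu_j=\frac{f_\theta^{\ast k}(j)^r}{\Phi(\theta)^r}\propto\binom kj^re^{-r\ell j/p}
\end{equation}
has mean $k\theta$. In that case it gives equality in \eqref{eq:gibbs}.

We also need a variant of Jensen's inequality. If $\varphi$ is odd on $(-1,1)$ and convex on $[0,1)$, and if $\zeta$ takes finitely many values in $(-1,1)$, then
\begin{equation}\label{eq:jensen}
\Prob(\zeta=z)\geq\Prob(\zeta=-z)\text{ for all }z>0\quad\Longrightarrow\quad\E\varphi(\zeta)\geq\varphi(\E\zeta).
\end{equation}
Indeed, moving equal masses from $z$ and $-z$ to $0$ changes neither side, so we can assume $\zeta\geq0$.

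\begin{lemma}\label{lm:small}
Let $r\leq2$ and $u>0$. If the probability vector $\mu_j\propto\binom kj^re^{-uj}$ has mean $k\theta$, then
\begin{equation}\label{eq:small}
\tanh\frac{u-\ell}{2(r-1)}\geq\frac{k-1}{k+1}\tanh\frac\ell2.
\end{equation}
Consequently, $4\E Y^2/k\leq5/(3r+2)$.
\end{lemma}

\begin{proof}
For $0\leq j\leq k-1$ put
\[ x_j=(k-j)\mu_j,\quad y_j=e^u(j+1)\mu_{j+1},\quad\zeta_j=\frac{k-1-2j}{k+1},\quad\text{so that}\quad\frac{y_j}{x_j}=\Big(\frac{1+\zeta_j}{1-\zeta_j}\Big)^{r-1}. \]
Let $\zeta$ take the value $\zeta_j$ with probability proportional to $x_j+y_j$. Since $e^{uj}(x_j+y_j)$ is invariant under $j\mapsto k-1-j$, we can apply \eqref{eq:jensen}. We do so with $\varphi(z)=\tanh((r-1)\artanh z)$, which is convex on $[0,1)$ because $\varphi'(\tanh t)=(r-1)\cosh^2t/\cosh^2((r-1)t)$. From $\sum x_j=k\bt$ and $\sum y_j=e^uk\theta$ we get
\[ \tanh\frac{u-\ell}2=\frac{\sum(y_j-x_j)}{\sum(y_j+x_j)}=\E\varphi(\zeta)\geq\varphi(\E\zeta). \]
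The ratio of $x_j+y_j$ to $x_j+e^{-u}y_j$ increases with $\zeta_j$, and the mean of $j$ with respect to the latter weights is $k^{-1}\sum(j(k-j)+j(j-1))\mu_j=(k-1)\theta$. Hence $\E\zeta\geq\frac{k-1}{k+1}(1-2\theta)$, which proves \eqref{eq:small}. For the last claim let $u\to0$, and use $\ell/u\to4\E Y^2/k$ and $\frac{k-1}{k+1}\geq\frac35$.
\end{proof}

For $r\geq2$ we compare $Y$ with discrete Gaussians. The proof combines the crossing argument of Karlin and Novikoff \cite{KN63} with Poisson summation, used as in \cite{Ban93}.

\begin{lemma}\label{lm:gauss}
Let $r\geq2$. Put $k'=k+1$ for even $k$ and $k'=k+1.23$ for odd $k$.
\begin{enumerate}
\item[(a)] If $k$ is even or $r\leq9/2$, then $\log\E e^{uY}\leq k'u^2/(8r)$ for all $u\in\mathbb R$, and \eqref{eq:var} holds.
\item[(b)] If \eqref{eq:var} holds, then \eqref{eq:mgf} holds for $|w|\leq k^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
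Let $Y_\sigma$ take the values $y\in\Z+k/2$ with probabilities proportional to $e^{-y^2/(2\sigma^2)}$, and put $V(\sigma)=\E Y_\sigma^2$. The identity
\begin{equation}\label{eq:ratio}
\log\frac{\Prob(Y=y)}{\Prob(Y=y+1)}=2r\artanh\frac{2y+1}{k+1}
\end{equation}
shows that $\Prob(Y=y)/\Prob(Y_\sigma=y)$ is a log-concave function of $y^2$. It is therefore at least $1$ exactly when $y^2$ lies in some interval. Subtracting from the convex increasing function $t\mapsto\cosh(u\sqrt t)$ its secant over that interval (a tangent, if the interval is a point), we obtain
\begin{equation}\label{eq:compare}
\E Y^2\leq V(\sigma)\quad\Longrightarrow\quad\E e^{uY}\leq\E e^{uY_\sigma}.
\end{equation}
For $\sigma_0^2:=(k+1)/(4r)$ the same ratio decreases in $|y|$, so $\E Y^2\leq V(\sigma_0)$.

We have $\E e^{uY_\sigma}=e^{\sigma^2u^2/2}\Theta(\sigma^2u)/\Theta(0)$, where $\Theta(t)=\sum_ye^{-(y-t)^2/(2\sigma^2)}$. Also, by $\log\cosh t\geq t^2/2-t^4/12$, part (b) will follow once we show
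\begin{equation}\label{eq:goal}
\log\E e^{uY}\leq\frac{Su^2}2\Big(1-\frac{P^2w^2}{24}\Big)\quad\text{for }u=rw,\ 0<|w|\leq k^{-1/2}.
\end{equation}
Note that $kP>k'$ by \eqref{eq:152}, so the first claim in (a) implies the second.

\smallskip
\emph{Case 1: $k$ is even.} The Fourier coefficients of $\Theta$ are positive, so $\Theta(t)\leq\Theta(0)$ and (a) follows by taking $\sigma=\sigma_0$. This gives \eqref{eq:goal}, since $kP-k-1>0.21>P^3/24$ by \eqref{eq:152} and \eqref{eq:Pupper}.

\smallskip
\emph{Case 2: $k$ is odd.} Put $x=\pi^2\sigma^2$ and $K(x)=\sum_{n\geq1}1/\sinh^2((2n-1)x)$. Poisson summation and Jacobi's triple product \cite[\S20.5]{NIST} give
\[ \frac{\Theta(t)}{\Theta(0)}=\prod_{n\geq1}\Big(1+\frac{\sin^2\pi t}{\sinh^2((2n-1)x)}\Big). \]
Hence
\begin{equation}\label{eq:theta}
V(\sigma)=\sigma^2+\frac{2x^2K(x)}{\pi^2},\qquad\log\E e^{uY_\sigma}\leq\frac{u^2}2\Big(\sigma^2+\big(V(\sigma)-\sigma^2\big)\frac{\sin^2xu}{(xu)^2}\Big).
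\end{equation}
The function $x^2K(x)$ decreases from $\pi^2/8$, so $V(\sigma)\leq\sigma^2+1/4$. If $r\leq9/2$ and $\sigma=\sigma_0$, then $x\geq\pi^2/3$ and $x^2K(x)<0.061$. Thus $4rV(\sigma_0)<k+1.23$, which proves (a).

For (b), take $\sigma=\sigma_0$ if $V(\sigma_0)\leq S$. Otherwise note that $S\geq\E Y^2>1/4$ forces $r<kP$, so
\[ \frac{\Prob(|Y|=3/2)}{\Prob(|Y|=1/2)}=\Big(\frac{k-1}{k+3}\Big)^r\geq e^{-4P}>e^{-6.1} \]
and $S\geq\E Y^2>0.254$. On the other hand, for $\sigma^2\leq1/8$ we have $V(\sigma)\leq\frac14+\sum_{n\geq1}n(n+1)e^{-4n(n+1)}<0.251$. So we can choose $\sigma^2\in(1/8,\sigma_0^2)$ with $V(\sigma)=S$.

In both situations \eqref{eq:compare} applies, $V(\sigma)\leq S$, and $\lambda:=\sigma^2/S$ lies in $[\frac13,\frac{k+1}{kP}]$. Use \eqref{eq:theta}, the bound $\sin^2t/t^2\leq3/(3+t^2)$, and $xu=\pi\lambda kPw/4$. Then \eqref{eq:goal} reduces to
\[ 1-\lambda-\frac2{\pi^2\lambda^2k^2}\geq\frac{P^2}{24k}. \]
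The left side is concave in $\lambda$, and the inequality is clear for $\lambda=1/3$. At the other endpoint it reads
\[ kP-k-1\geq P^3\Big(\frac1{24}+\frac{2k}{\pi^2(k+1)^2}\Big). \]
As $k\geq5$, the left side exceeds $0.26$ by \eqref{eq:152}, and the right side is less than $0.24$ by \eqref{eq:Pupper}.
\end{proof}

Next we estimate how much the exponent improves when one factor is removed. We say that we are in \emph{case} (A) if
\[ k=4,\ r\leq2,\quad\text{or}\quad k=5,\ r\leq3,\quad\text{or}\quad k\in\{6,7\},\ r\leq9/2,\quad\text{or}\quad k\geq8, \]
and in \emph{case} (B) otherwise. In case (A) we have $p_{k-1}(r)\leq3/2$, by \eqref{eq:Pupper} and $P_3(2),P_4(3),P_5(9/2)<1.43$. In case (B) we have $p>1.3$, since this is true of $P_4(2)$, $P_5(3)$, $P_6(9/2)$, and $P_7(9/2)=1.3005\ldots$.

\begin{lemma}\label{lm:gap}
The inequality
\begin{equation}\label{eq:gap}
1-\frac1{p_{k-1}(r)}\geq\Big(1+\frac c{k-1}\Big)\gamma
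\end{equation}
holds with $c=0.517$ in case \textup{(A)}, with $c=0.44$ in case \textup{(B)}, and with $c=0.49$ if $k=4$ and $r\leq3$.
\end{lemma}

\begin{proof}
\emph{Case 1: $r\leq9/2$.} Here $p_{k-1}(r)=P_{k-1}(r)$, so by \eqref{eq:PH} we can take $c=1-k(H_k-H_{k-1})/H_k$. Put $\zeta=2Y/k$ and $e_r(z)=((1+z)^r+(1-z)^r)/2$. From $\binom{k-1}j=\binom kj\frac{k-j}k$ we get $2^{(r-1)(H_k-H_{k-1})}=\E e_r(\zeta)$. We claim that
\begin{equation}\label{eq:58}
\log\E e_r(\zeta)\leq\frac{5(r-1)}{8k}.
\end{equation}
If $r\geq2$, then $e_r''=r(r-1)e_{r-2}\leq r(r-1)e_r$, so $e_r(z)\leq\cosh(\sqrt{r(r-1)}\,z)$ on $[-1,1]$. Now \eqref{eq:58} follows from Lemma~\ref{lm:gauss}(a) and $k'\leq5k/4$.

If $r\leq2$, then $e_r$ has nonnegative Taylor coefficients with sum $2^{r-1}$. Since $2^t\leq1+0.7t+0.3t^2$ on $[0,1]$, this gives
\[ e_r(z)\leq1+\tfrac12r(r-1)z^2+\tfrac15(r-1)(2-r)z^4. \]
The weight $\binom kj^{r-1}$ decreases with $|j-k/2|$. Hence $\E\zeta^4/\E\zeta^2$ is at most its value for $r=1$, which is $(3k-2)/k^2\leq5/8$. Therefore $\E e_r(\zeta)\leq1+\frac18(r-1)(3r+2)\E\zeta^2$, and \eqref{eq:58} follows from Lemma~\ref{lm:small}.

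Thus \eqref{eq:gap} holds with $c=1-0.9017/H_k(r)$. It remains to use the monotonicity of $H_k(r)$ and
\[ H_4(2)>1.87,\quad H_4(3)>1.78,\quad H_4(9/2)>1.7,\quad H_5(3)>1.93,\quad H_6(9/2)>1.97. \]

\smallskip
\emph{Case 2: $r>9/2$ and $k=4$.} Let $p_\ast=\log_3(27/4)$ be the exponent from \cite{KT17}. Since $\bt^2\theta\leq4/27$, nonnegative pairs satisfy $\|f^{\ast3}\|_\infty\leq\|f\|_{p_\ast}^3$, and $p_\ast$ is the largest such exponent. Interpolating by H\"older's inequality between this and Lemma~\ref{lm:three} at $r=9/2$, we get $1-1/p_3(r)\geq0.4246-0.126/r$. On the other hand, \eqref{eq:gibbs} with $\mu=(0,0.05,0.9,0.05,0)$ gives $\gamma\leq0.3684-0.142/r$. These two bounds imply \eqref{eq:gap} with $c=0.44$.

\smallskip
\emph{Case 3: $r>9/2$ and $k\geq5$.} From $p\geq P_k(9/2)$ and \eqref{eq:PH} we know that
\begin{equation}\label{eq:gammas}
\gamma>0.288,\ 0.256,\ 0.231\quad\text{for }k=5,6,7,\qquad k\gamma>1.688\quad\text{for }k\geq8.
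\end{equation}
Let $1-\vartheta$ be a maximizer for $k-1$ factors. If $k-1$ is even, we can take $\vartheta=1/2$. Otherwise Lemma~\ref{lm:shift} below, applied to $k-1$, gives $\vartheta\in[1/2,2/3]$, because $1.506/\sqrt5<\log2$.

The vector \eqref{eq:mu} associated with $k-1$ and $\vartheta$ has mean $m=(k-1)\vartheta$ and gives equality in \eqref{eq:gibbs} for $k-1$ factors. Insert it also in \eqref{eq:gibbs} for $k$ factors, subtract, and apply Jensen's inequality to $j\mapsto\log\frac k{k-j}$. The result is
\[ (k-1)\Big(\frac1p-\frac1{p_{k-1}(r)}\Big)h(\vartheta)\geq\Xi(m):=\log\frac k{k-m}-\frac1p\Big(kh\Big(\frac mk\Big)-(k-1)h\Big(\frac m{k-1}\Big)\Big). \]
With $n=k-m$ we have $\Xi'(m)=\frac1n-\frac1p\log\frac n{n-1}$. This is nonnegative when $k\geq6$ and $m\leq2(k-1)/3$, since then $k\gamma>3/2$ and
\[ n\log\frac n{n-1}\leq1+\frac1{2(n-1)}\leq1+\frac3{2(k-1)}\leq p. \]
Using $h(1/2-t)\leq\log2-2t^2$ we conclude that
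\[ \Xi(m)\geq\Xi\Big(\frac{k-1}2\Big)\geq\gamma\log2-\log\Big(1+\frac1k\Big)+\frac{1-\gamma}{2k}. \]
Since $h(\vartheta)\leq\log2$, inequality \eqref{eq:gap} holds with
\[ c=1-\frac{2k\log(1+1/k)-1+\gamma}{2k\gamma\log2}, \]
provided that this number is positive. By \eqref{eq:gammas} it exceeds $0.443$, $0.48$, $0.5$ for $k=5,6,7$. For $k\geq8$ it exceeds $0.53$, because $2k\log(1+1/k)\leq2-0.9/k$.
\end{proof}

Given $c$ as in \eqref{eq:gap}, define $\eps$ and $q\in(p,p_{k-1}(r)]$ by
\begin{equation}\label{eq:q}
\eps=\frac c{k-1},\qquad1-\frac1q=(1+\eps)\gamma.
\end{equation}
Then $p/q=1-\eps(p-1)$, and for every $\alpha\geq q/p$ we have
\begin{equation}\label{eq:qnorm}
\log\|f_\theta\|_q=-\eps\gamma h_{q/p}(\theta)\leq-\eps\gamma h_\alpha(\theta).
\end{equation}
For all three constants in Lemma~\ref{lm:gap} we have $\eps(p-1)\leq1/11$, so $\alpha=1.1$ is admissible.

\begin{lemma}\label{lm:outer}
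The quotient $h_\infty/h_\alpha$ is increasing on $(0,1/2]$ for each $\alpha>1$. Every maximizer satisfies $\theta>0.245$ in case \textup{(A)}, $\theta>0.18$ in case \textup{(B)}, and $\theta>0.22$ if $k=4$ and $r\leq3$.
\end{lemma}

\begin{proof}
We have $(\alpha-1)h_\alpha/h_\infty=\alpha-\log(1+e^{-\alpha\ell})/\log(1+e^{-\ell})$. The last quotient decreases in $\ell\geq0$, because $t\mapsto\log\log(1+e^t)$ is increasing and concave.

Let $\theta$ be a maximizer and put $F=f_\theta^{\ast k}$. Since $f_\theta^{\ast(k-1)}(j)=F(j)(k-j)/(k\bt^{1/p})$ and \eqref{eq:mu} has mean $k\theta$, H\"older's inequality gives
\[ \bt^\gamma\leq\Phi(\theta)\bt^\gamma=\sum_j\Big(\frac{F(j)}{\Phi(\theta)}\Big)^{r-1}f_\theta^{\ast(k-1)}(j)\leq\|f_\theta^{\ast(k-1)}\|_r\leq\|f_\theta\|_q^{k-1}. \]
By \eqref{eq:qnorm} this implies $h_\infty(\theta)/h_{1.1}(\theta)\geq c$. At the points $0.245$, $0.18$, $0.22$ this quotient is less than $0.516$, $0.437$, $0.484$, respectively.
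\end{proof}

\begin{lemma}\label{lm:shift}
If $r>2$, then every maximizer satisfies $\ell\leq p/\sqrt k$.
\end{lemma}

\begin{proof}
Suppose that $\ell>p/\sqrt k$. Since $p\geq P_k(2)$, estimate \eqref{eq:152} gives
\begin{equation}\label{eq:far}
\frac\ell2>\frac p{k+1}>\frac1k+\frac1{3k(k^2-1)}>\artanh\frac1k,\quad\text{so}\quad k(1-2\theta)>1.
\end{equation}
Let $\mu$ be as in \eqref{eq:mu}. Its cyclic shift $(\mu_k,\mu_0,\ldots,\mu_{k-1})$ has the same entropy and has mean $k\theta+D$, where $D=1-(k+1)\mu_k\in[0,1]$. Apply \eqref{eq:gibbs} to the shift and use the maximality of $\Phi(\theta)$. With $\zeta_j=(k-1-2j)/(k+1)$ we get
\[ 2\sum_{j<k}\mu_j\artanh\zeta_j\leq\frac kp\Big(h\Big(\theta+\frac Dk\Big)-h(\theta)\Big). \]
If $\zeta_j>0$, then $\mu_j\geq\mu_{k-1-j}$, because
\[ \frac{2\artanh\zeta_j}{k-1-2j}\leq\frac{\log k}{k-1}\leq\frac1{\sqrt k}<\frac\ell p. \]
So \eqref{eq:jensen} applies, with the mass $\mu_k$ placed at $0$, and yields
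\[ \Omega(D):=2p\artanh\frac{k-2k\theta-D}{k+1}-k\Big(h\Big(\theta+\frac Dk\Big)-h(\theta)\Big)\leq0. \]
By \eqref{eq:far} we have $\Omega'\leq-\frac{2p}{k+1}+2\artanh\frac1k<0$ on $[0,1]$, so $\Omega(1)\leq0$. Put $m=k\theta+1$, $n=k\bt$, and $\lambda=\log(n/m)>0$. Then $\Omega(1)\leq0$ says that $p\lambda\leq\int_0^1\log\frac{n-t}{m-t}\,\mathrm dt$, that is,
\[ (p-1)\lambda\leq\sum_{i\geq1}\frac{m^{-i}-n^{-i}}{i(i+1)}. \]
Now use $m^{-i}-n^{-i}\leq\frac i2(m^{1-i}+n^{1-i})(\frac1m-\frac1n)$ and $(k+1)(\frac1m-\frac1n)=2\sinh\lambda$ to obtain
\begin{equation}\label{eq:shift}
(k+1)(p-1)\leq\frac{\sinh\lambda}\lambda\big(T(m)+T(n)\big),
\end{equation}
where $T(x):=\sum_{i\geq1}\frac{x^{1-i}}{i+1}=x^2\log\frac x{x-1}-x$.

Both factors on the right of \eqref{eq:shift} decrease in $\theta$. The first one increases in $k$ and the second one decreases in $k$. Lemma~\ref{lm:outer} therefore bounds the right side by
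\begin{align*}
1.106\cdot1.341&<1.52&&\text{in case (A) with }5\leq k\leq10,\\
1.225\cdot1.158&<1.52&&\text{in case (A) with }k\geq11,\\
1.044\cdot1.445&<1.52&&\text{if }k=4\text{ and }r\leq3,\\
1.152\cdot1.489&<1.8&&\text{in the rest of case (B).}
\end{align*}
The first three bounds contradict \eqref{eq:152}. In the last situation either $k\geq5$ and $p>1.3$, or $k=4$ and $p\geq P_4(3)>1.42$, so \eqref{eq:shift} fails again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $r\leq2$ and suppose that there is a maximizer $\theta<1/2$. Apply \eqref{eq:small} with $u=r\ell/p$. By \eqref{eq:PH} and \eqref{eq:152},
\[ \frac{u-\ell}{(r-1)\ell}=1-\frac{H_k(r)}k\leq\frac2{P_k(2)}-1\leq\kappa:=\frac{k-0.52}{k+2.52}. \]
Lemma~\ref{lm:outer} gives $\ell<1.126$, and $1-\kappa^2\leq6.08/(k+4)$. Since $1/\sinh t\geq1/t-t/6$, we get
\[ 2\artanh\frac1k\geq\log\frac{\tanh(\ell/2)}{\tanh(\kappa\ell/2)}=\int_{\kappa\ell}^\ell\frac{\mathrm dt}{\sinh t}\geq2\artanh\frac{1.52}{k+1}-\frac{0.65}{k+4}. \]
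This is impossible, as $\frac{3.04}{k+1}-\frac2k>\frac{0.65}{k+4}$ for $k\geq4$. Hence $\Phi\leq\Phi(1/2)=1$, which proves \eqref{eq:main} and therefore also \eqref{eq:cond}.

Now let $r>2$ and assume \eqref{eq:cond}. By Lemma~\ref{lm:gauss}(a), this is automatic if $k$ is even or $r\leq9/2$. By Lemmata~\ref{lm:shift} and \ref{lm:gauss}(b), a maximizer satisfies
\[ 1\leq\Phi(\theta)\leq\|f_\theta\|_P^k\leq\|f_\theta\|_p^k=1. \]
Thus $\max\Phi=1$. Since both entries of $f_\theta$ are positive, we also get $p=P$, which proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:young}}\label{sec:young}
The condition $p\leq p_k(r)$ is necessary by definition, and it is enough to prove \eqref{eq:young} for $p=p_k(r)$ and nonnegative functions. By Theorem~\ref{thm:main}, this $p$ agrees with the one in Section~\ref{sec:main}, whose notation we keep. We can assume that $r>1$, $k\geq3$, and that the theorem holds for $k-1$.

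The reduction to $d=1$ is standard \cite{KT17,CKS,BIMP}. Write $f_{i,x}=f_i(\cdot,x)$ for $x\in\{0,1\}$. Minkowski's inequality and \eqref{eq:young} in dimension $d-1$ give
\[ \|(f_1\ast\cdots\ast f_k)(\cdot,j)\|_r\leq\sum_{x_1+\cdots+x_k=j}\ \prod_i\|f_{i,x_i}\|_p, \]
and it remains to apply the case $d=1$ to the pairs $(\|f_{i,0}\|_p,\|f_{i,1}\|_p)$.

We will use the following parameters. The last two columns are explained in the proof of Lemma~\ref{lm:numeric}.

\begin{center}\small
\begin{tabular}{l|cccc|cc}
range & $c$ & $p_0$ & $\alpha$ & $\theta_0$ & at $\theta_0$ & at $1/2$\\ \hline
$k\geq4$, case (A) & $0.517$ & $1$ & $1.1$ & $0.245$ & $0.7905>0.7895$ & $0.713>0.699$\\
$k\geq4$, case (B) & $0.44$ & $1.3$ & $1.1$ & $0.18$ & $0.8535>0.8500$ & $0.765>0.738$\\
$k=3$, $r\leq\frac32$ & $0.48$ & $1$ & $1.1$ & $0.215$ & & \\
$k=3$, $\frac32<r\leq3$ & $0.514$ & $1.239$ & $7/6$ & $0.235$ & $0.8242>0.8157$ & $0.726>0.701$\\
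$k=3$, $3<r\leq\frac92$ & $0.43$ & $1.549$ & $7/6$ & $0.16$ & $0.8958>0.8819$ & $0.775>0.743$\\
$k=3$, $r>\frac92$ & $0.346$ & $1.657$ & $7/6$ & $0.085$ & $0.9427>0.9418$ & $0.796>0.787$
\end{tabular}
\end{center}

\begin{lemma}\label{lm:table}
In each row \eqref{eq:gap} holds. Moreover, with $\eps$ and $q$ as in \eqref{eq:q}, we have $p_0\leq p<1.74$, $q\leq2$, $q/p\leq\alpha$, and $h_\infty(\theta_0)<c\,h_\alpha(\theta_0)$.
\end{lemma}

\begin{proof}
For $k\geq4$ this was shown in Section~\ref{sec:main}. Let $k=3$ and put $R(r)=(1-1/P_2(r))/(1-1/P_3(r))$. For $t>0$, the inequality $R(r)\geq3/(2t)$ is equivalent to
\[ \phi(r):=\log\frac{2+2\cdot3^r}{8^r}-t\log\frac{2+2^r}{4^r}\geq0. \]
We have $\phi(1)=0$, and
\[ 4\phi''(r)=\frac{\log^23}{\cosh^2(\frac r2\log3)}-\frac{t\log^22}{\cosh^2(\frac{r-1}2\log2)} \]
changes sign at most once on $(1,\infty)$, from positive to negative. Hence $\phi(r)/(r-1)$ is unimodal, and the superlevel sets of $R$ are intervals. Now \eqref{eq:gap} for $r\leq7$ follows from
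\[ R(1^+)>1.242,\quad R(\tfrac32)>1.257,\quad R(3)>1.258,\quad R(\tfrac92)>1.225,\quad R(7)>1.175. \]
For $r\geq7$ it follows from $1-1/P_2(7)>0.4983$ and $\gamma\leq1-1/p_\ast<0.4247$.

The claims about $p$ and $q$ follow from $P_3(3/2)=1.2392\ldots$, $P_3(3)=1.5497\ldots$, $P_3(9/2)=1.6579\ldots$, and $p\leq p_\ast=1.7381\ldots$. In the last four rows $h_\infty(\theta_0)/h_\alpha(\theta_0)$ is less than $0.478$, $0.511$, $0.425$, $0.345$, respectively.
\end{proof}

Put $\omega=0$ in the first row and $\omega=0.02$ in the others, and define
\begin{gather*}
\varkappa=\frac{p-1}{q-1}=\frac{1-\eps(p-1)}{1+\eps},\qquad a=\frac{2-p}{3p},\qquad b=\frac{\varkappa+1-p}3,\\
G(\theta)=\frac{p\varkappa}2e^{-a\ell^2}\big(1-\omega-b(1-e^{-\ell})\big).
\end{gather*}

\begin{lemma}\label{lm:numeric}
In every row except the third one, and for all $\theta\in[\theta_0,1/2]$,
\begin{equation}\label{eq:numeric}
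\bt+\theta G(\theta)>\exp\big(-\eps h_\infty(\theta)-(c-\eps)h_\alpha(\theta)\big).
\end{equation}
\end{lemma}

\begin{proof}
As a function of the parameters, $G$ decreases in $\eps$ and increases in $p$. For fixed $c$, the right side increases in $\eps$. So we can assume that $p=p_0$, and that $\eps=c/3$ in the first two rows. With these values $0\leq b\leq a$ in all five rows.

Put $\xi=1-2\theta$. The elementary bounds $\ell\leq2\sinh(\ell/2)$ and $\ell^2\leq\frac23(e^\ell-1)$ give
\[ (1-\xi)(\ell^2+1-e^{-\ell})\leq2\xi,\qquad(1-\xi)\ell^2\leq\tfrac43\xi. \]
Together with $e^{-a\ell^2}\geq1-a\ell^2$, they show that the left side of \eqref{eq:numeric} is at least $\bt+p\varkappa L/4$, where $L$ is either of the affine functions
\[ L_1=(1-\omega)(1-\xi)-\tfrac23(2a+b)\xi,\qquad L_2=(1-\omega-b)\big(1-\xi-\tfrac43a\xi\big). \]
We take $L_2$ in the last row and $L_1$ in the others.

For $1<\alpha\leq7/6$, differentiation gives
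\[ (h_\alpha+h_\infty)''\leq-\alpha2^{3-\alpha}+0.3\ell^2+\bt^{-2}. \]
Here we used $2^{1-\alpha}\leq\theta^\alpha+\bt^\alpha\leq1$, $\theta^{\alpha-2}+\bt^{\alpha-2}\geq2^{3-\alpha}$, and $\bt^{\alpha-1}-\theta^{\alpha-1}\leq(\alpha-1)\ell$. The convex function $0.3\ell^2+\bt^{-2}$ is at most $4\leq\alpha2^{3-\alpha}$ at both ends of $[0.085,1/2]$. Hence $h_\alpha+h_\infty$ and $h_\alpha$ are concave there. Since $c\geq2\eps$, the right side of \eqref{eq:numeric} is convex.

It is thus enough to compare $\bt+p\varkappa L/4$ with the right side at $\theta_0$ and at $1/2$. The last two columns of the table list these values, rounded down on the left and up on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
Choose $\theta_1,\ldots,\theta_k\in[0,1]$ for which the pairs $f_i=f_{\theta_i}$ maximize $M=\|F\|_r$, where $F=f_1\ast\cdots\ast f_k$. Suppose that $M>1$. No $\theta_i$ equals $0$ or $1$, by the induction hypothesis and $p\leq p_{k-1}(r)$. The $\theta_i$ are not all equal, by the definition of $p$. After reordering the pairs and possibly reflecting all of them, we have
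\[ \theta:=\theta_1=\min_i\theta_i<\eta:=\theta_2=\max_i\theta_i\leq\bt. \]
Put $g=(F/M)^{r-1}$ and
\[ \Lambda(u_1,\ldots,u_k):=\frac1M\sum_jg(j)\,(u_1\ast\cdots\ast u_k)(j). \]
By H\"older's inequality, $|\Lambda(u_1,\ldots,u_k)|\leq\|u_1\ast\cdots\ast u_k\|_r/M\leq\prod_i\|u_i\|_p$, with equality at $(f_1,\ldots,f_k)$. Therefore, if $f_i$ alone is replaced by the point mass $\delta_x$, then $\Lambda$ takes the value $f_i(x)^{p-1}$.

Since $h_\alpha(\theta_i)\geq h_\alpha(\theta)$, the induction hypothesis and \eqref{eq:qnorm} give
\begin{equation}\label{eq:test}
\Lambda(\delta_0,u,f_3,\ldots,f_k)\leq\|u\|_q\exp\big(-(c-\eps)\gamma h_\alpha(\theta)\big)
\end{equation}
for every pair $u$. The choice $u=f_2$ yields $h_\infty(\theta)\geq c\,h_\alpha(\theta)$. So $\theta>\theta_0$, by Lemmata~\ref{lm:outer} and \ref{lm:table}.

For $x,y\in\{0,1\}$ the number $\Gamma_{x+y}:=\Lambda(\delta_x,\delta_y,f_3,\ldots,f_k)$ depends only on $x+y$. The numbers $\nu_{xy}=\Gamma_{x+y}f_1(x)f_2(y)$ form a probability distribution with marginals $(\bt,\theta)$ and $(\bar\eta,\eta)$, where $\bar\eta=1-\eta$. Define $v$, $\Delta>0$, and $\Delta'\geq0$ by
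\[ v^2=\theta\bt\eta\bar\eta,\qquad e^{2\Delta}=\frac{\bt\eta}{\theta\bar\eta},\qquad e^{2\Delta'}=\frac{\bt\bar\eta}{\theta\eta}, \]
so that $\Delta+\Delta'=\ell$. Because of the marginals, there is a number $\rho$ such that
\[ \nu_{00}=v(e^{\Delta'}-\rho),\quad\nu_{01}=v(e^\Delta+\rho),\quad\nu_{10}=v(e^{-\Delta}+\rho),\quad\nu_{11}=v(e^{-\Delta'}-\rho). \]
Moreover $\nu_{01}/\nu_{10}=e^{2\tau}$, where $\tau=\Delta/p$. Since $\tau\neq0$, this determines $\rho$:
\begin{equation}\label{eq:rho}
\rho=\frac{\sinh((p-1)\tau)}{\sinh\tau},\qquad\text{so}\qquad e^{-a\ell^2}\leq\frac{\rho^2}{(p-1)^2}\leq1.
\end{equation}
The lower bound holds because the derivative of $\log(\sinh t/t)$ with respect to $t^2$ is at most $1/6$.

\smallskip
\emph{Case 1: $k\geq4$ or $r>3/2$.} Let $q'\geq2$ be the conjugate exponent of $q$. Optimizing over $u$ in \eqref{eq:test} gives
\begin{equation}\label{eq:dual}
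\gamma^{-1}\log\|(\Gamma_0,\Gamma_1)\|_{q'}\leq-(c-\eps)h_\alpha(\theta).
\end{equation}
Let $Z$ take the values $-\rho e^{-\Delta'}$ and $\rho e^{-\Delta}$ with probabilities $\bar\eta$ and $\eta$. Then
\[ \E Z=0,\qquad\E Z^2=\rho^2e^{-\ell},\qquad\E Z^3\geq-\rho(1-e^{-\ell})\E Z^2,\qquad\E Z^4\leq\rho^2\E Z^2. \]
We have $\Gamma_0=(\bt\bar\eta)^\gamma(1-\rho e^{-\Delta'})$ and $\Gamma_1=(\bt\eta)^\gamma(1+\rho e^{-\Delta})$. Using $\gamma q'=1/(1+\eps)$ and $\eta,\bar\eta\leq\bt$, we get
\begin{equation}\label{eq:lower}
\gamma^{-1}\log\|(\Gamma_0,\Gamma_1)\|_{q'}\geq(1-\eps)\log\bt+(1+\eps)\log\E(1+Z)^{q'}.
\end{equation}

Expand $(1+z)^{q'}$, $z\geq-1$, to the third order. The remainder is
\[ 4\binom{q'}4z^4\int_0^1(1-t)^3(1+tz)^{q'-4}\,\mathrm dt. \]
It is nonnegative if $q'\geq3$, which holds in the first row. If $2\leq q'<3$, then the integral is at most $1/q'$, so the remainder is at least
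\[ -\binom{q'}2\frac{(q'-2)(3-q')}{3q'}z^4\geq-0.034\binom{q'}2z^4. \]
Since $0.034\rho^2<0.02$ and $(q'-2)\rho\leq(q'-2)(p-1)=3b$, we obtain
\[ \E(1+Z)^{q'}\geq1+\binom{q'}2\rho^2e^{-\ell}\big(1-\omega-b(1-e^{-\ell})\big). \]
Now $(1+\eps)\binom{q'}2(p-1)^2=p\varkappa/2$. Bernoulli's inequality and \eqref{eq:rho} therefore give
\[ \big(\E(1+Z)^{q'}\big)^{1+\eps}\geq1+e^{-\ell}G(\theta). \]
So the right side of \eqref{eq:lower} is at least $\log(\bt+\theta G(\theta))+\eps h_\infty(\theta)$. Together with \eqref{eq:dual}, this contradicts Lemma~\ref{lm:numeric}.

\smallskip
\emph{Case 2: $k=3$ and $r\leq3/2$.} Here $\theta>0.215$, so $\tau\leq\ell<1.296$. By \eqref{eq:rho} and the convexity of $\coth$,
\[ \log\frac{\Gamma_1^2}{\Gamma_0\Gamma_2}\geq\log\frac{(e^\Delta+\rho)(e^{-\Delta}+\rho)}{(1-\rho)^2}=2\log\frac{\sinh(p\tau/2)}{\sinh((2-p)\tau/2)}\geq2(p-1)\tau\coth\frac\tau2. \]
On the other hand, $M\Gamma_j=g(j)f_3(0)+g(j+1)f_3(1)$. The Cauchy--Schwarz inequality gives $\Gamma_1^2/(\Gamma_0\Gamma_2)\leq N^{r-1}$, where
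\[ N=\max_{j=1,2}\frac{F(j)^2}{F(j-1)F(j+1)}. \]
With $z=e^{2\tau}$, each of these two quotients has the form $(1+y+z)^2/(y+z+yz)$ for some $y\in[1,z]$. This is convex in $y$, and it is larger at $y=1$ than at $y=z$. Hence $N\leq(z+2)^2/(2z+1)$.

By \eqref{eq:PH}, the quantity $(r-1)/(p-1)=1+r(3/H_3(r)-1)$ increases in $r$, so it is less than $2.091$. Altogether,
\[ \log\frac{(z+2)^2}{2z+1}\geq0.956\,\tau\coth\frac\tau2. \]
For $\tau\leq1$ the left side is less than $1.73$ and the right side exceeds $1.9$. For $\tau\geq1$ the derivative in $\tau$ of the left side exceeds $1$, while that of the right side is less than $1$. At $\tau=1.296$ the two sides equal $2.14\ldots$ and $2.17\ldots$. So the last display fails for all $\tau\leq1.296$, a contradiction.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:energy} and \ref{cor:entropy}}\label{sec:cor}
The bound in Corollary~\ref{cor:energy} is \eqref{eq:young} with $f_i=\mathbf 1_A$. When \eqref{eq:cond} holds, the full cube gives equality. Otherwise $r>9/2$, and we take $p=p_k(r)$, a maximizer $\theta$, $f=f_\theta$, and $g=(f^{\ast k})^{r-1}$. Then $g(x_1+\cdots+x_k)\prod_if(x_i)$ is a probability distribution on $\{0,1\}^k$ whose marginals all have mean $\theta$.

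Let $A$ consist of the points of $\{0,1\}^d$ whose coordinate sum is within $d^{2/3}$ of $\theta d$. As $d\to\infty$, we have $|A|=e^{(h(\theta)+o(1))d}$ and $f^{\otimes d}=|A|^{-1/p+o(1)}$ on $A$. Chebyshev's and H\"older's inequalities give
\[ 1-o(1)=\sum_xg^{\otimes d}(x)\,(f^{\otimes d}\mathbf 1_A)^{\ast k}(x)\leq|A|^{-k/p+o(1)}E_{k,r}(A)^{1/r}. \]
So the exponent $kr/p$ cannot be lowered.

For Corollary~\ref{cor:entropy} we argue as in \cite{CKS}. Apply \eqref{eq:young} to the laws of $X_1,\ldots,X_k$, with $1<r\leq2$ and $p=P_k(r)$. By \eqref{eq:PH}, in terms of the R\'enyi entropies $\mathrm H_r$ and $\mathrm H_p$ it reads
\[ \mathrm H_r(X_1+\cdots+X_k)\geq\frac{H_k(r)}k\sum_i\mathrm H_p(X_i), \]
and we let $r\to1^+$. For uniform $X_i$ both sides in the corollary equal $d\,\mathrm H(B_k)$.

\section{Comments on odd values of $k$}\label{sec:odd}
The proof of Lemma~\ref{lm:three} shows that, for $k=3$, inequality \eqref{eq:main} holds precisely for $r\leq4.8\ldots$. For large odd $k$ the transition can be located asymptotically. Fix $\delta\in(0,1)$ and put $r_k=\pi^2k/(2\log k)$. Then, for all sufficiently large odd $k$,
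\[ \eqref{eq:main}\text{ holds for }r\leq(1-\delta)r_k\text{ and fails for }r\geq(1+\delta)r_k. \]

To see this we can assume $2\leq r<2k$. We have to compare $4r\E Y^2$ with $kP$, which lies between $k+1.26$ and $k+O(\log k)$. By \eqref{eq:theta}, $V(\sigma)/\sigma^2=1+2xK(x)$, where $2xK(x)$ is decreasing and asymptotic to $8xe^{-2x}$ as $x=\pi^2\sigma^2\to\infty$. In the first range this gives
\[ 4r\E Y^2\leq4rV(\sigma_0)=k+1+o(1). \]
In the second range $\sigma_0^2=O(\log k)$. By \eqref{eq:ratio}, there is $\sigma_1^2=\sigma_0^2(1-O(1/k))$ such that $\Prob(Y=y)/\Prob(Y_{\sigma_1}=y)$ increases with $|y|$ as long as $|y|\leq\sqrt k$. Hence $\E Y^2\geq V(\sigma_1)-O(k^{-2})$, and so $4r\E Y^2\geq k+k^{\delta/3}$ for large $k$.

When \eqref{eq:cond} fails, Theorem~\ref{thm:young} and Corollary~\ref{cor:energy} still identify the optimal exponent, but only as the solution $p_k(r)$ of a one-variable problem. We do not know a closed formula for it.

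\begin{thebibliography}{99}

\bibitem{Ban93}
W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{BIMP}
D. Beltran, P. Ivanisvili, J. Madrid, and L. Patil, \emph{Optimal Young's convolutions inequality and its reverse form on the hypercube}, arXiv:2507.06115, 2025.

\bibitem{CKS}
T. Crmari\'c, V. Kova\v{c}, and S. Shiraki, \emph{Inequalities in Fourier analysis on binary cubes}, arXiv:2507.01359, 2025.

\bibitem{DGIM}
J. de Dios Pont, R. Greenfeld, P. Ivanisvili, and J. Madrid, \emph{Additive energies on discrete cubes}, Discrete Anal. (2023), Paper No. 13.

\bibitem{GR26}
F. Gon\c{c}alves and D. Radchenko, \emph{Sharp lower bounds for sumsets in hypercubes}, arXiv:2607.01458, 2026.

\bibitem{Iva17}
P. Ivanisvili, \emph{Convolution estimates and the number of disjoint partitions}, arXiv:1705.08529, 2017.

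\bibitem{KT17}
D. Kane and T. Tao, \emph{A bound on partitioning clusters}, Electron. J. Combin. \textbf{24} (2017), Paper No. 2.31.

\bibitem{KN63}
S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{Kov23}
V. Kova\v{c}, \emph{On binomial sums, additive energies, and lazy random walks}, J. Math. Anal. Appl. \textbf{528} (2023).

\bibitem{NIST}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{SS26}
X. Shao and Y.-C. Sun, \emph{Higher additive energies on discrete cubes}, arXiv:2610.07490, 2026.

\end{thebibliography}

\end{document}
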